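\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\mm}{\bar{m}}
\newcommand{\Hst}{H_{\mathrm{st}}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\sltwo}{\mathfrak{sl}_2}

\title{\bfseries Stable cohomology of mapping class groups in the exterior powers
of the unit tangent bundle homology: a short proof via $\sltwo$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
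\maketitle

\begin{abstract}
Let $\tH$ be the first rational homology of the unit tangent bundle of a surface with one
boundary component. Kawazumi and Souli\'e proved that, for $d\geq1$, the stable cohomology
of the mapping class groups with coefficients in $\Lambda^d\tH$ is free over the stable
rational cohomology only when $d=2$. They showed that otherwise all its $\Tor$-groups are
non-zero, and computed these groups for $d\leq5$. We give a short proof of these results.
The connecting homomorphism which governs the problem is the raising operator of an action
of $\sltwo$. The general statements then follow from the sign of a weight, and the
computations reduce to the Clebsch--Gordan rule, three integrations by parts and a count of
dimensions.
\end{abstract}

\section*{Introduction}

Let $\Sigma_{g,1}$ be a compact connected oriented surface of genus $g$ with one boundary
component, and let $\Gamma_{g,1}$ be its mapping class group. This group acts on
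$H=H_1(\Sigma_{g,1};\Q)$ and on $\tH=H_1(\mathrm{UT}\Sigma_{g,1};\Q)$, where $\mathrm{UT}$
stands for the unit tangent bundle; see Trapp \cite{Tra92}. Stable cohomology with
coefficients built from $H$ is known by work of Looijenga \cite{Loo96} and Kawazumi
\cite{Kaw98,Kaw08}. Kawazumi and Souli\'e treated $\tH$ in \cite{KS22} and its exterior
powers in \cite{KS23}. This paper gives a simpler proof of the results of \cite{KS23}; see
Theorems~\ref{A}--\ref{C} below.

\paragraph*{Mumford--Morita--Miller classes.}
Write $\Hst^*(M)$ for the stable cohomology with coefficients in $M$. By Madsen and Weiss
\cite{MW07}, the ring $A:=\Hst^*(\Q)$ is the symmetric algebra on
$\cE=\bigoplus_{i\geq1}\Q e_i$, where $e_i$ has degree $2i$. Kawazumi's twisted classes
$m_{i,j}\in\Hst^{2i+j-2}(\Lambda^jH)$ are recalled in \S\ref{s:background}, and we put
$\mm_{i,j}=(-1)^jm_{i,j}/j!$. There is a splitting of $A$-modules
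\[
\Hst^*(\Lambda^d\tH)=K_d\oplus C_d,
\]
where $K_d$ collects the degrees congruent to $d$ modulo $2$ and $C_d$ the other degrees.
These summands are called $\Hst^\dagger$ and $\Hst^\ddagger$ in \cite{KS23}. We abbreviate
$\Tor^A_j(\Q,-)$ to $T_j(-)$.

\paragraph*{General results.}
The first theorem concerns all exterior powers.

\begin{athm}[\S\ref{ss:proofA}]\label{A}
Let $d\geq1$.
\begin{enumerate}
\item The module $C_d$ is finite-dimensional over $\Q$, and hence torsion. The module $K_d$
vanishes in cohomological degrees less than $d$.
\item If $d\neq2$, then $T_j(C_d)\neq0$ and $T_j(K_d)\neq0$ for every $j\geq0$. In
particular, none of $C_d$, $K_d$ and $\Hst^*(\Lambda^d\tH)$ is free.
\item We have $C_2=0$, and $K_2$ is free with basis
$\{\mm_{j,1}\mm_{l,1}-e_l\mm_{j-1,2}-e_j\mm_{l-1,2}\,;\ j\geq l\geq1\}$.
\end{enumerate}
\end{athm}

\paragraph*{Computations for $d\leq5$.}
Let $\cE_{\geq r}$ be the span of the $e_i$ with $i\geq r$, and put
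\[
u=\mm_{0,2},\quad v=\mm_{0,3},\quad w=\mm_{0,4},\quad
p=\mm_{0,3}\mm_{1,1},\quad q=\mm_{0,3}\mm_{2,1}.
\]

\begin{athm}[\S\ref{ss:proofB}]\label{B}
The modules $C_3$ and $C_4$ are isomorphic to $A/(e_1^2,\cE_{\geq2})$, with generators $u$
and $v$ respectively. The module $C_5$ has generators $w,u^2,p,q$ and the following defining
relations. Every product of a generator with a monomial of $A$ is zero, apart from the
fifteen products
\begin{equation}\label{eq:fifteen}
\{1,e_1,e_2,e_3,e_1^2\}\,w,\qquad \{1,e_1,e_2,e_3,e_1^2\}\,u^2,\qquad
\{1,e_1,e_2\}\,p,\qquad \{1,e_1\}\,q,
\end{equation}
and these satisfy
\begin{equation}\label{eq:binomials}
e_3u^2=6e_1^2w,\qquad e_2u^2=-6e_1p,\qquad 2e_2p=-3e_1q.
\end{equation}
\end{athm}

\begin{athm}[\S\ref{ss:proofC} and \S\ref{ss:S}]\label{C}
With negative exterior powers read as zero, put
\begin{align*}
P_{3,j}=P_{4,j}={}&\Lambda^{j-1}\cE_{\geq2}\oplus\Lambda^{j}\cE_{\geq2}\oplus
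\Lambda^{j+1}\cE_{\geq2}\oplus\Lambda^{j+2}\cE_{\geq2},\\
P_{5,j}={}&(\Lambda^{j-3}\cE_{\geq4})^{\oplus6}\oplus(\Lambda^{j-2}\cE_{\geq4})^{\oplus17}
\oplus(\Lambda^{j-1}\cE_{\geq4})^{\oplus21}\\
&\oplus(\Lambda^{j}\cE_{\geq4})^{\oplus21}\oplus(\Lambda^{j+1}\cE_{\geq4})^{\oplus15}
\oplus(\Lambda^{j+2}\cE_{\geq4})^{\oplus4}.
\end{align*}
For $3\leq d\leq5$, the group $T_j(\Hst^*(\Lambda^d\tH))$ is isomorphic to $P_{d,j}$ if
$j\geq1$, and to $P_{d,0}\oplus\sS_d$ if $j=0$. Here $\sS_d$ is the image of $K_d$ in
$\Q\otimes_A\Hst^*(\Lambda^dH)$. It has the explicit basis given in
Proposition~\ref{prop:S}.
\end{athm}

These statements contain the last four of the six theorems in the introduction of
\cite{KS23}, with two corrections explained in Remark~\ref{rmk:corrections}. The other two,
on dual coefficients and on localisation, are recovered in \S\ref{s:complements}.

\paragraph*{Relation to earlier work.}
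The framework is due to Kawazumi and Souli\'e, whose proof is the only earlier one that we
know. They present $K_d$ and $C_d$ as the kernel and cokernel of a derivation $D$ of a
polynomial algebra. We also take from them the formal reductions for $\Tor$-groups, the
argument for $d=2$ and the use of integration by parts. All of this is reproved here, and no
result of \cite{KS22,KS23} is assumed. The proof differs from theirs in three places.
\begin{itemize}
\item They identify $D$ by means of framings, the Earle class and the contraction formula of
Kawazumi and Morita \cite{KM01}. We obtain it by differentiating under the fibre integral.
\item They study $D$ through a filtration by the length of monomials. This requires a snake
lemma computation at each stage, and a double induction with several cases for the vanishing
of $K_d$ in low degrees. We replace all of this by Lemma~\ref{lem:sl2}, which gives the
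dimensions of the kernel and cokernel for every $d$.
\item They find the $\Tor$-groups for $d=5$, and the spaces $\sS_d$, by evaluating induced
and connecting maps on generators. We find them by counting in a finer grading.
\end{itemize}
Completing a linear nilpotent (Weitzenb\"ock) derivation to an action of $\sltwo$ is a
classical idea. Lemma~\ref{lem:sl2} is a form of the Cayley--Sylvester count of covariants
of binary forms; see Bedratyuk \cite{Bed09} for a modern account. What is new here is its
application to this problem.

\paragraph*{Outline.}
The topological input is stated in \S\ref{s:background}. Theorem~\ref{A} is proved in
\S\ref{s:general}, and Theorems~\ref{B} and \ref{C} in \S\ref{s:small}. The complements in
\S\ref{s:complements} are not used elsewhere.

\paragraph*{Conventions and notations.}
Vector spaces are over $\Q$. Classes with coefficients in an exterior algebra are multiplied
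by taking the cup product and then the wedge product of the coefficients.

\section{Background}\label{s:background}

\subsection{Twisted Mumford--Morita--Miller classes}

Let $g\geq2$ and let $X^\circ\to B\Gamma_{g,1}$ be the universal bundle with fibre
$\Sigma_{g,1}$. Capping the fibres gives a bundle of closed surfaces
\[
\pi\colon X=X^\circ\cup(B\Gamma_{g,1}\times\mathbb{D}^2)\longrightarrow B\Gamma_{g,1}.
\]
A point of $\partial\Sigma_{g,1}$ defines a section, so that
$\pi_1X=\pi_1\Sigma_g\rtimes\Gamma_{g,1}$. Let $\omega\in H^1(X;H)$ be the class of Morita's
crossed homomorphism $(\gamma,\varphi)\mapsto[\gamma]$ \cite{Mor89}, and let $e\in H^2(X;\Q)$
be the Euler class of the vertical tangent bundle. Both classes vanish on
$B\Gamma_{g,1}\times\mathbb{D}^2$. In the description of \cite{KM01}, the classes of
\cite{Kaw98} are the fibre integrals
\[
m_{i,j}=\pi_!(e^i\omega^j)\in H^{2i+j-2}(\Gamma_{g,1};\Lambda^jH),
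\qquad i,j\geq0,\quad i+j\geq2,
\]
and $m_{i+1,0}=e_i$. We use the following theorem, which is also the starting point of
\cite{KS23}.

\begin{thm}[{\cite{Iva93}, \cite{Kaw08}, \cite{MW07}; see also \cite{ERW12}}]\label{thm:input}
For fixed $i$ and $d$, the groups $H^i(\Gamma_{g,1};\Lambda^dH)$ stabilise as $g$ grows. Put
$R_d=\Hst^*(\Lambda^dH)$. Then $R=\bigoplus_{d\geq0}R_d$ is the commutative polynomial
algebra over $\Q$ on the classes $m_{i,j}$ with $i,j\geq0$ and $i+j\geq2$.
\end{thm}

Thus $R_d$ is free over $R_0=A$ and lies in degrees congruent to $d$ modulo $2$.

\subsection{The coefficients $\Lambda^d\tH$}

The class $\hbar$ of a fibre of $\mathrm{UT}\Sigma_{g,1}$ is invariant and spans the kernel
of $\tH\to H$. So there are exact sequences of representations
\begin{equation}\label{eq:ses}
0\longrightarrow\Lambda^{d-1}H\xrightarrow{\ \hbar\wedge-\ }\Lambda^d\tH
\longrightarrow\Lambda^dH\longrightarrow0.
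\end{equation}
Write $\Sigma_{g+1,1}=\Sigma_{1,1}\natural\Sigma_{g,1}$. A framing of $\Sigma_{1,1}$ lifts
its first homology to a $\Gamma_{g,1}$-fixed complement of $\tH(g)$ in $\tH(g+1)$. The
stabilisation maps are defined by projecting along this complement, which is compatible with
\eqref{eq:ses}. By the five lemma the groups $H^i(\Gamma_{g,1};\Lambda^d\tH)$ stabilise, and
\eqref{eq:ses} has a long exact sequence in stable cohomology.

\subsection{Representations of $\sltwo$ and Koszul complexes}

We use the following standard facts; see \cite[Lecture~11]{FH91}. A finite-dimensional
$\sltwo$-module is a direct sum of irreducible modules $V_n$, $n\geq0$. The module $V_n$ has
one-dimensional weight spaces of weights $-n,-n+2,\dots,n$. The raising operator maps each
of them onto the next and kills the last. Finally,
\begin{equation}\label{eq:CG}
V_a\otimes V_b\cong V_{a+b}\oplus V_{a+b-2}\oplus\dots\oplus V_{|a-b|},\qquad
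S^2V_a\cong S^aV_2\cong V_{2a}\oplus V_{2a-4}\oplus\cdots.
\end{equation}

For an $A$-module $M$, the groups $T_*(M)$ are the homology of the Koszul complex
$M\otimes\Lambda^*\cE$. If $\cE_{\geq r}$ kills $M$, then $\Lambda^*\cE_{\geq r}$ is a tensor
factor of this complex with zero differential. In that case
\begin{equation}\label{eq:koszul}
T_j(M)\cong\bigoplus_{i=0}^{r-1}\Tor_i^{\Q[e_1,\dots,e_{r-1}]}(\Q,M)\otimes
\Lambda^{j-i}\cE_{\geq r}.
\end{equation}

\section{Stable cohomology: general theory}\label{s:general}

\subsection{The connecting homomorphism}

As in \cite{KS23}, rename the generators of $R$ by setting $x_{n,k}=\mm_{n-k,k}$ for
$n\geq2$ and $0\leq k\leq n$. Thus $x_{n,k}\in R_k$ has degree $2n-2-k$, and
$x_{n,0}=e_{n-1}$. Let $D$ be the derivation of $R$ given by
\[
Dx_{n,0}=0,\qquad Dx_{n,k}=x_{n,k-1}\quad(k\geq1).
\]

\begin{prop}\label{prop:D}
For $d\geq1$ there is an exact sequence of $A$-modules
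\[
0\longrightarrow K_d\longrightarrow R_d\xrightarrow{\ D\ }R_{d-1}
\longrightarrow C_d\longrightarrow0.
\]
\end{prop}

\begin{proof}
Let $\delta$ be the connecting homomorphism of \eqref{eq:ses}, on any space over
$B\Gamma_{g,1}$. By parity, the long exact sequence gives the statement with $\delta$ in
place of $D$. It remains to show that $\delta=\pm D$ on $R$.

If a cocycle $a$ is lifted to a cochain $\tilde a$ with values in $\Lambda^*\tH$, then
$\partial\tilde a=\hbar\wedge\delta a$. Lifting a product to the product of the lifts gives
\[
\delta(ab)=\delta(a)\,b+(-1)^{i+d}a\,\delta(b)\qquad\text{for }a\in H^i(-;\Lambda^dH).
\]
Hence $\delta$ is a derivation of $R$, and on $X$ we have
$\delta(e^i\omega^j)=j\,e^i\omega^{j-1}\delta\omega$.

Next we compute $\delta\omega$ on the aspherical space $X^\circ$. Its vertical unit tangent
bundle has fundamental group $\pi_1(\mathrm{UT}\Sigma_{g,1})\rtimes\Gamma_{g,1}$. This is a
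central extension of $\pi_1X^\circ$ by the infinite cyclic group generated by the fibre
$\zeta$. Choose a set-theoretic section $s$ and write $s(a)s(b)=\zeta^{c(a,b)}s(ab)$. Then
$[c]=\varepsilon e$, where the sign $\varepsilon$ depends only on conventions. The crossed
homomorphism $\tilde\omega(\gamma,\varphi)=[\gamma]\in\tH$ lifts $\omega$ and sends $\zeta$
to $\hbar$. Therefore
\[
\partial(\tilde\omega\circ s)(a,b)=\tilde\omega(s(a)s(b))-\tilde\omega(s(ab))=c(a,b)\,\hbar,
\]
so $\delta\omega-\varepsilon e$ vanishes on $X^\circ$.

Let $j\geq1$ and $i+j\geq2$. The class $e^i\omega^{j-1}$ vanishes on
$B\Gamma_{g,1}\times\mathbb{D}^2$, so its product with $\delta\omega-\varepsilon e$ vanishes
on the union $X$. Thus $\delta(e^i\omega^j)=\varepsilon j\,e^{i+1}\omega^{j-1}$. Now $\delta$
is the cup product with an extension class coming from the base, so it commutes with $\pi_!$
by the projection formula. We obtain $\delta m_{i,j}=\varepsilon j\,m_{i+1,j-1}$. Since
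$\delta$ is zero on $R_0$, this means that $\delta=-\varepsilon D$.
\end{proof}

From now on we regard $K_d$ as a submodule of $R_d$, and $C_d$ as a quotient of $R_{d-1}$.

\subsection{The action of $\sltwo$}

The \emph{type} of a monomial $x_{n_1,k_1}\cdots x_{n_\ell,k_\ell}$ is the multiset
$\lambda=(n_1,\dots,n_\ell)$. It has \emph{length} $\ell(\lambda)=\ell$ and \emph{size}
$|\lambda|=\sum n_i$. We shorten $(2,2,3)$ to $223$, and so on. Multiplication by $e_{n-1}$
adjoins a part $n$ to the type, and $D$ preserves types. So $K_d$, $C_d$ and their
$\Tor$-groups are graded by types. A subscript $\lambda$ denotes the component of type
$\lambda$.

Let $\bar R=\Q\otimes_AR$, the polynomial algebra on the $x_{n,k}$ with $k\geq1$, and let
$\bar D$ be the induced derivation. If $\lambda$ has $a_n$ parts equal to $n$, put
$V_\lambda=\bigotimes_nS^{a_n}V_n$. Let $[V_\lambda:V_m]$ be the multiplicity of $V_m$ in
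$V_\lambda$, taken to be zero for $m<0$.

\begin{lem}\label{lem:sl2}
For every $d\geq1$ and every type $\lambda$,
\[
\dim K_{d,\lambda}=[V_\lambda:V_{|\lambda|-2d}],\qquad
\dim C_{d,\lambda}=[V_\lambda:V_{2d-2-|\lambda|}].
\]
Moreover, $\bar D\colon\bar R_{d,\lambda}\to\bar R_{d-1,\lambda}$ is onto if
$|\lambda|+\ell(\lambda)>2d-2$.
\end{lem}

\begin{proof}
Identify the span of $x_{n,0},\dots,x_{n,n}$ with $V_n$, in such a way that $x_{n,k}$ has
weight $n-2k$ and $D$ is the raising operator. Extend the action of $\sltwo$ to $R$ by
derivations. The component of type $\lambda$ becomes $V_\lambda$, and $R_{d,\lambda}$ is its
space of weight $|\lambda|-2d$. On each summand $V_m$, the raising operator has a
one-dimensional kernel in weight $m$ and a one-dimensional cokernel in weight $-m$. This
gives the two formulas.

Similarly, let $\sltwo$ act on $\bar R$ by identifying the span of $x_{n,1},\dots,x_{n,n}$
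with $V_{n-1}$. Now $x_{n,k}$ has weight $n+1-2k$, so $\bar R_{d-1,\lambda}$ has weight
$|\lambda|+\ell(\lambda)-2d+2$. A vector of positive weight lies in the image of the raising
operator.
\end{proof}

\subsection{The $\Tor$-groups and the proof of Theorem~\ref{A}}\label{ss:proofA}

Let $Z_d$ be the kernel of $\bar D\colon\bar R_d\to\bar R_{d-1}$. It contains the image
$\sS_d$ of $K_d$.

\begin{lem}\label{lem:shift}
We have $T_j(K_d)\cong T_{j+2}(C_d)$ for $j\geq1$. There are also isomorphisms of vector
spaces graded by types
\[
T_0(K_d)\cong T_2(C_d)\oplus\sS_d,\qquad Z_d/\sS_d\cong T_1(C_d).
\]
\end{lem}

\begin{proof}
Let $I=D(R_d)$, and recall that $R_d$ and $R_{d-1}$ are free. The sequence
$0\to I\to R_{d-1}\to C_d\to0$ gives $T_j(I)\cong T_{j+1}(C_d)$ for $j\geq1$, and identifies
$T_1(C_d)$ with the kernel of $T_0(I)\to\bar R_{d-1}$. The sequence
$0\to K_d\to R_d\to I\to0$ gives $T_j(K_d)\cong T_{j+1}(I)$ for $j\geq1$, and an exact
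sequence
\[
0\to T_1(I)\to T_0(K_d)\to\bar R_d\to T_0(I)\to0.
\]
The middle map has image $\sS_d$, so $T_0(I)=\bar R_d/\sS_d$. All three claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
(1) By Lemma~\ref{lem:sl2}, the types occurring in $C_d$ satisfy $|\lambda|\leq2d-2$. There
are finitely many of these, so $C_d$ is finite-dimensional. The types occurring in $K_d$
satisfy $|\lambda|\geq2d$. Since all parts are at least $2$, the cohomological degree of
such a component is
\[
2|\lambda|-2\ell(\lambda)-d\ \geq\ |\lambda|-d\ \geq\ d.
\]

(2) Lemma~\ref{lem:sl2} shows that $C_d\neq0$: take the empty type if $d=1$, and
$\lambda=(d-1)$ if $d\geq3$. Being graded and finite-dimensional, $C_d$ is killed by some
$\cE_{\geq r}$, and a non-zero class of lowest degree survives in $\Tor_0$. So the summand
$i=0$ of \eqref{eq:koszul} is non-zero for every $j\geq0$. Thus $T_j(C_d)\neq0$, and
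$T_j(K_d)\neq0$ by Lemma~\ref{lem:shift}.

(3) The elements $x_{n,2}$, together with the elements
$x_{a,1}x_{b,1}-x_{a,0}x_{b,2}-x_{b,0}x_{a,2}$ for $a\geq b\geq2$, form an $A$-basis of
$R_2$. The derivation $D$ sends the first family to a basis of $R_1$ and kills the second.
\end{proof}

\section{Stable cohomology: computations for small powers}\label{s:small}

\subsection{The third, fourth and fifth exterior powers}\label{ss:proofB}

\begin{proof}[Proof of Theorem~\ref{B}]
For $d\leq5$, only types of size at most $8$ can occur in $C_d$. Those of length at least
$3$ are $222$, $223$, $224$, $233$ and $2222$. So \eqref{eq:CG} gives all the multiplicities
needed in Lemma~\ref{lem:sl2}. For example, $V_{233}\cong V_2\otimes(V_6\oplus V_2)$ contains
$V_0$ once. The non-zero components are all one-dimensional, and their types are as follows:
\begin{equation}\label{eq:types}
\begin{array}{c|l}
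C_3&2,\ 22\\
C_4&3,\ 23\\
C_5&4,\ 22,\ 23,\ 24,\ 33,\ 34,\ 44,\ 222,\ 223,\ 224,\ 233,\ 2222.
\end{array}
\end{equation}
Since $T_0(C_d)$ is the cokernel of $\bar D$, the same lemma shows that $C_d$ is generated by
its components with $|\lambda|+\ell(\lambda)\leq2d-2$. Hence $u$ generates $C_3$ and $v$
generates $C_4$. By \eqref{eq:types}, both have annihilator $(e_1^2,\cE_{\geq2})$.

Let $d=5$. Write $f'=Df$, and write $\equiv$ for congruence modulo $D(R)$. The Leibniz rule
gives integration by parts: $f'h\equiv-fh'$. In this notation
\[
e_1=u'',\qquad e_2=v''',\qquad e_3=w'''',\qquad p=vu',\qquad q=vv''.
\]
The generating components have types $4$, $22$, $23$, $33$ and $24$. After integrating by
parts, they are spanned by $w$, $u^2$, $p$, $q$ and $wu''=e_1w$. So $w,u^2,p,q$ generate
$C_5$. Their monomial multiples with a type in the last row of \eqref{eq:types} are exactly
those in \eqref{eq:fifteen}, and all others vanish. The relations \eqref{eq:binomials} are
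three more integrations by parts:
\[
e_3u^2\equiv w\,(u^2)''''=6e_1^2w,\qquad
e_2u^2\equiv-v\,(u^2)'''=-6e_1p,\qquad
e_2p\equiv-v\,(vu')'''=-e_2p-3e_1q.
\]
The module presented in the theorem therefore maps onto $C_5$. It has dimension at most
$15-3=12$, and $\dim C_5=12$ by \eqref{eq:types}. So the map is an isomorphism.
\end{proof}

\subsection{$\Tor$-group computations}\label{ss:proofC}

\begin{lem}\label{lem:betti}
As a module over $\Q[e_1,e_2,e_3]$, $C_5$ has a minimal presentation with the following
fifteen relations, each written above its type:
\begin{equation}\label{eq:relations}
\begin{gathered}
\begin{array}{c|c|c|c|c|c|c}
\eqref{eq:binomials}&e_1e_2w,\ e_3p&e_1e_3w&e_2q&e_2^2w,\ e_3q&e_2e_3w&e_3^2w\\\hline
224,\ 223,\ 233&234&244&333&334&344&444
\end{array}\\[1ex]
\begin{array}{c|c|c|c}
e_1e_2u^2&e_1^3w&e_2^2u^2&e_1^3u^2\\\hline
2223&2224&2233&22222
\end{array}
\end{gathered}
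\end{equation}
The numbers $b_i=\dim\Tor_i^{\Q[e_1,e_2,e_3]}(\Q,C_5)$ are $(b_0,b_1,b_2,b_3)=(4,15,17,6)$.
\end{lem}

\begin{proof}
Among the monomial relations of Theorem~\ref{B} which are minimal for divisibility, the
table omits
\[
e_1e_3u^2,\quad e_2e_3u^2,\quad e_3^2u^2,\quad e_1^2p,\quad e_1e_2p,\quad e_2^2p,\quad e_1^2q.
\]
Modulo \eqref{eq:binomials}, these are proportional to $e_1^3w$, $e_1^2e_2w$, $e_1^2e_3w$,
$e_1e_2u^2$, $e_2^2u^2$, $e_1e_2q$ and $e_2^2u^2$ respectively. So the listed relations
suffice.

The eleven relations of length $3$ are linearly independent, and there are no shorter ones,
so none of them is redundant. In the types $2223$, $2224$, $2233$, $22222$, the module $C_5$
is zero and the free module on $w,u^2,p,q$ has dimensions $2,2,3,1$. Proper monomial
multiples of listed relations supply only $1,1,2,0$ elements of these types, all coming from
\eqref{eq:binomials}. So the last four relations are also needed. Thus $b_0=4$ and $b_1=15$.

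By the Koszul complex, $b_3$ is the dimension of the subspace of $C_5$ killed by
$e_1,e_2,e_3$. This subspace is graded by types. It contains the components $34$, $44$,
$223$, $224$, $233$, $2222$, whose types are maximal for inclusion in \eqref{eq:types}. On
each of the other six components $e_1$ is non-zero, by Theorem~\ref{B}. Hence $b_3=6$. The
Koszul complex has Euler characteristic $12(1-3+3-1)=0$, so $b_2=15+6-4=17$.
\end{proof}

\begin{proof}[Proof of the isomorphisms in Theorem~\ref{C}]
By Lemma~\ref{lem:shift}, it is enough to show that
$T_j(C_d)\oplus T_{j+2}(C_d)\cong P_{d,j}$ for $j\geq0$. For $d=3,4$, apply
\eqref{eq:koszul} with $r=2$: the $\Q[e_1]$-module $\Q[e_1]/(e_1^2)$ has one-dimensional
$\Tor_0$ and $\Tor_1$. For $d=5$, apply it with $r=4$. The multiplicities of
$\Lambda^{j-3}\cE_{\geq4},\dots,\Lambda^{j+2}\cE_{\geq4}$ are then
\[
(b_3,\ b_2,\ b_1+b_3,\ b_0+b_2,\ b_1,\ b_0)=(6,17,21,21,15,4).\qedhere
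\]
\end{proof}

\subsection{A basis of $\sS_d$}\label{ss:S}

Put $y_a=x_{a,1}$ and $z_a=x_{a,2}$, so that $\bar Dy_a=0$ and $\bar Dz_a=y_a$. All the
indices $a,b,c,c_i$ below are at least $2$.

\begin{lem}\label{lem:Z}
For $3\leq d\leq5$, the following elements form a basis of $Z_d$:
\begin{enumerate}
\item $y_{c_1}\cdots y_{c_d}$, for $c_1\leq\dots\leq c_d$;
\item $(y_az_b-z_ay_b)\,y_{c_1}\cdots y_{c_{d-3}}$, for $a<b$ and
$c_1\leq\dots\leq c_{d-3}\leq b$;
\item if $d\geq4$: $\sum_{k=1}^{d-1}(-1)^kx_{a,k}x_{b,d-k}$, for $d-1\leq a\leq b$, with
$a\neq b$ when $d=5$;
\item if $d=5$: $2x_{a,3}y_by_c-z_a(z_by_c+y_bz_c)+y_az_bz_c$, for $a\geq3$ and $b\leq c$.
\end{enumerate}
\end{lem}

\begin{proof}
All these elements are killed by $\bar D$. Fix a type of length $\ell$. We may assume that
$2\leq\ell\leq d$, since $\bar D$ is injective on $\bar R_d$ in length $1$, and $\bar R_d$ is
zero in lengths greater than $d$.

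If $\ell=d$, the only monomial is the one in (1). If $\ell=d-1$, there is one monomial for
each distinct part, namely the part which carries the factor $z$. These monomials all have
the same non-zero image, which gives (2).

If $\ell=2$, write an element as $\sum_{k=1}^{d-1}\alpha_kx_{a,k}x_{b,d-k}$. Here
$\alpha_k=0$ if $k>a$ or $d-k>b$, and $\alpha_k=\alpha_{d-k}$ if $a=b$. It is killed by
$\bar D$ exactly when $\alpha_{k+1}=-\alpha_k$ for $1\leq k\leq d-2$. This gives (3).

There remains the case $d=5$, $\ell=3$, where $\bar D$ is onto by Lemma~\ref{lem:sl2}. The
source has monomials $x_{a,3}y_by_c$ and $y_az_bz_c$, and the target has monomials
$z_ay_by_c$. The last two families have the same size. So the dimension of the kernel is the
number of monomials $x_{a,3}y_by_c$, and each of them occurs in exactly one element of (4).
\end{proof}

For $f\in R_5$ and $m=\min(n,5)$, consider the transvectant-like sum
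$\langle n;f\rangle=\sum_{k=0}^m(-1)^kx_{n,k}D^kf$. Its image under $D$ telescopes to
$(-1)^mx_{n,m}D^{m+1}f$.

\begin{prop}\label{prop:S}
A basis of $\sS_d$ is obtained from that of Lemma~\ref{lem:Z} by deleting all elements of the
following types:
\begin{itemize}
\item for $d=3$: $222$, and $(2,n)$ with $n\geq3$;
\item for $d=4$: $223$, and $(3,n)$ with $n\geq3$;
\item for $d=5$: the types in \eqref{eq:relations}, and $(4,n)$, $(2,2,n)$, $(2,3,n)$,
$(3,3,n)$ with $n\geq5$;
\end{itemize}
and, for $d=5$, by adding the images in $\bar R$ of
\begin{equation}\label{eq:extra}
\langle4;v'w'-vw''\rangle,\qquad\langle n;uv\rangle,\qquad\langle n;vv'\rangle\qquad(n\geq5).
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:shift}, the codimension of $\sS_{d,\lambda}$ in $Z_{d,\lambda}$ is the
number of relations of type $\lambda$ in a minimal presentation of $C_d$ over $A$. For
$d=3,4$ these relations are given by Theorem~\ref{B}. For $d=5$, by \eqref{eq:koszul}, they
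are those in \eqref{eq:relations} and the products of $w,u^2,p,q$ with $e_{n-1}$ for
$n\geq5$. Their types are exactly the deleted ones. So $\sS_{d,\lambda}=Z_{d,\lambda}$ for
all other types.

By Lemma~\ref{lem:Z}, a deleted type has $\dim Z_{d,\lambda}=1$, and hence
$\sS_{d,\lambda}=0$, unless $d=5$ and $\lambda$ is one of $234$, $334$, $344$, $(2,3,n)$,
$(3,3,n)$. For these, $\dim Z_{5,\lambda}=2$. The first two carry two relations each, so again
$\sS_{5,\lambda}=0$. The last three carry one relation each, so $\sS_{5,\lambda}$ is a line.

The elements \eqref{eq:extra} have these last three types. They lie in $K_5$, because
$D^6R_5=0$ and $D^5(v'w')=10e_2e_3=D^5(vw'')$. Their images in $\bar R$ are non-zero, since
the monomials $vy_4^2$, $vy_2y_n$ and $vy_3y_n$ respectively occur with coefficient $\pm1$.
\end{proof}

This completes the proof of Theorem~\ref{C}.

\begin{rmk}\label{rmk:corrections}
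Our formulas differ in two places from those in the November 2023 version of \cite{KS23}.
First, the basis for $d=2$ is printed there with $\mm_{j,2}$ and $\mm_{l,2}$. Homogeneity
requires the indices given in Theorem~\ref{A}.

Second, our bases of $\sS_3$ and $\sS_4$ agree with theirs up to signs, but their list for
$\sS_5$ should be replaced by the one above. For instance, the element of their list which
begins with $\hat M_{0,1,3}$ has a non-zero component of type $334$. However
$K_{5,334}=0$ by Lemma~\ref{lem:sl2}, because $(V_6\oplus V_2)\otimes V_4$ does not contain
$V_0$.
\end{rmk}

\section{Contravariant coefficients and localisation}\label{s:complements}

For completeness we deduce the two remaining theorems of \cite{KS23}. Here the arguments are
essentially those of Kawazumi and Souli\'e.

\begin{prop}
The algebra $\Hst^*(\Lambda^*\tH^\vee)$ is isomorphic to the polynomial algebra
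$R/(m_{1,1})$.
\end{prop}

\begin{proof}
Dualising \eqref{eq:ses} and using $H^\vee\cong H$ gives
$0\to\Lambda^dH\to\Lambda^d\tH^\vee\to\Lambda^{d-1}H\to0$. Choose $\xi\in\tH^\vee$ with
$\xi(\hbar)=1$. A cocycle $a$ lifts to $\xi\wedge a$, so the connecting homomorphism is
multiplication by $[\partial\xi]\in\Hst^1(H)=\Q m_{1,1}$. This class is non-zero, since
otherwise $\tH\to H$ would split and $D$ would vanish. So the connecting homomorphism is
injective, and $R\to\Hst^*(\Lambda^*\tH^\vee)$ is onto with kernel $(m_{1,1})$.
\end{proof}

Let $A^\pm=A[e_i^{-1};i\geq1]$ and $K=\ker(D\colon R\to R)$. Put
$t_{n,1}=e_1x_{n,1}-e_{n-1}x_{2,1}$ for $n\geq3$. Define $t_{n,k}$ for $2\leq k\leq n$ by
\[
t_{n,2l}=\sum_{i=0}^{2l}(-1)^ix_{n,i}x_{n,2l-i},\qquad
t_{n,2l+1}=x_{n,1}t_{n,2l}-x_{n,0}\sum_{i=0}^{l}(-1)^i(2l+1-2i)\,x_{n,i}x_{n,2l+1-i}.
\]
Up to signs, these are the elements introduced in \cite{KS23}.

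\begin{prop}
The algebra $A^\pm\otimes_A\Hst^*(\Lambda^*\tH)$ is the polynomial algebra over $A^\pm$ on
the $t_{n,k}$, and $K$ is its intersection with $R$ inside $A^\pm\otimes_AR$. The
$A$-algebra $\Hst^*(\Lambda^*\tH)$ is not generated by $\Hst^*(\tH)$.
\end{prop}

\begin{proof}
The ring homomorphism $\Hst^*(\Lambda^*\tH)\to R$ has image $K$ and kernel $\bigoplus_dC_d$.
Each $C_d$ is killed by a power of $e_1$, so the localised algebra is the kernel of $D$ on
$A^\pm\otimes_AR$. Its intersection with $R$ is $K$.

By telescoping, $Dt_{n,2l}=0$, and $D$ sends the sum in the definition of $t_{n,2l+1}$ to
$t_{n,2l}$. It follows that $D$ kills every $t_{n,k}$. Moreover $t_{n,k}$ is a unit of
$A^\pm$ times $x_{n,k}$, plus a polynomial in $x_{2,1}$ and the $x_{n,i}$ with $i<k$. So
$x_{2,1}$ and the $t_{n,k}$ are polynomial generators of $A^\pm\otimes_AR$ over $A^\pm$. In
these coordinates $D=e_1\,\partial/\partial x_{2,1}$, whose kernel is as claimed.

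Finally, $\sS_1=0$, because a syzygy among the $e_i$ has coefficients without constant term.
On the other hand $\sS_2\neq0$ by Theorem~\ref{A}(3). So the ring homomorphism
$\Hst^*(\Lambda^*\tH)\to\bar R$ kills $\Hst^*(\tH)$ but not $\Hst^*(\Lambda^2\tH)$.
\end{proof}

\end{document}
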